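\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\pT}{p_{\rm T}}
\newcommand{\mT}{m_{\rm T}}
\newcommand{\tmT}{\tilde{m}_{\rm T}}
\newcommand{\Qs}{\bar{Q}_{\rm s}}
\newcommand{\mpT}{\langle p_{\rm T}\rangle}

\begin{document}
\begin{frontmatter}
\title{Geometrical scaling for identified particles:\\ scaling variable, optimal bounds and universal shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geometrical scaling of identified particle spectra in $\tmT=\sqrt{m^2+\pT^2}-m$ was
proposed on empirical grounds. Its implications for $\mpT$ were obtained to first order
in $m$ and evaluated for an assumed Tsallis shape. We remove both restrictions. For any
mass $m>0$ and any decreasing scaling function, we show that an increase of the
saturation scale by a factor $r$ multiplies $dN/dy$ and $\mpT$ by factors obeying
$r<R_N<r^2$ and $\sqrt{R_N}<R_p<r^3/R_N$. Every point of this region is attained. We also
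classify the spectra that scale in two different variables. If a spectrum scales in $\mT$
up to normalization, and the scaling function has a finite nonzero slope at the origin,
then $\tmT$ is the only possible scaling variable vanishing at $\pT=0$, and it is a
scaling variable only for the Tsallis shape with constant exponent. An explicit error
bound extends the last statement to approximate scaling.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Nonlinear evolution of the gluon density at small Bjorken $x$ generates a saturation
scale $Q_{\rm s}^2\propto x^{-\lambda}$ \cite{MV,GBW,Munier}. When no other scale
matters, observables depend on momenta only through their ratio to $Q_{\rm s}$. Such
geometrical scaling (GS) was discovered in deep inelastic scattering \cite{Stasto} and
later found in charged particle spectra at the LHC \cite{McLP}. An identified hadron
brings in a second scale, its mass $m$, and one has to ask what then replaces $\pT$.

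We denote the mid rapidity spectrum of a given species at energy $W$ by
$f=\pT^{-1}\,d^2N/dy\,d\pT$. For a momentum variable $u(\pT)$ one defines
\begin{equation}
\tau_u=\frac{u^2}{Q_0^2}\left(\frac{u}{W}\right)^{\lambda}
=\left(\frac{u}{\Qs}\right)^{2+\lambda},\qquad
\Qs=Q_0\left(\frac{W}{Q_0}\right)^{\lambda/(2+\lambda)}, \label{tau}
\end{equation}
so that GS means that $f$ is a function of $u/\Qs$. Praszalowicz \cite{P} observed that
ALICE spectra of pions, kaons and protons behave approximately in this way for
\begin{equation}
u=\tmT=\mT-m,\qquad \mT=\sqrt{\pT^2+m^2},
\end{equation}
but not for the kinematically natural choice $u=\mT$. The variable $\tmT$ was not
derived. He then adopted the Tsallis-like form \cite{Tsallis,CMS}
\begin{equation}
f=A\left[1+\frac{\tmT}{nT}\right]^{-n}, \label{Tsallis}
\end{equation}
which exhibits GS for constant $A$ and $n$ and for $T=\kappa\Qs$, and obtained to first
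order in the mass
\begin{equation}
\mpT\simeq\frac{2nT}{n-3}-\frac{2m}{n-3}. \label{first}
\end{equation}
To the same accuracy $\mpT$ is linear in $\sqrt{dN/dy}$. The expansion parameter is,
however, $m/T$, which is about one for pions and larger for heavier particles.

Later work has addressed the scaling of cross-sections \cite{PF}, rescaling of $\pT$ for
identified hadrons \cite{Zhang}, multiplicity classes \cite{OK}, models of the gluon
distribution \cite{Moriggi}, and the systematics of $\mpT$ against the square root of
particle density \cite{Petrovici}. Most recently, rescaled spectra have been studied in
hydrodynamics \cite{DL}, and GS has been applied to fluctuations of the spectra
\cite{Osada}. In these studies the scaling variable is an input, and the analytic GS
formulae of Refs.~\cite{PF,Osada} use the massless Tsallis form.

Apart from Ref.~\cite{P}, the work closest to ours is that of Schaffner-Bielich, Kharzeev,
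McLerran and Venugopalan \cite{SKMV}. They proposed that hadron spectra are, up to
normalization, functions of $\mT$ divided by a saturation momentum. They also noted that
a fitted power law has a slope parameter growing with mass as $m/n$. In probability
theory, the function (\ref{Tsallis}) is the generalized Pareto law, known to be singled
out by its stability under a shift of threshold \cite{BdH}. In that setting the excess
over threshold is a prescribed variable, whereas here the variable will be one of the
unknowns.

In Sect.~\ref{scaling} we shall find which scaling variables can coexist, and derive
$\tmT$ from three stated hypotheses. In Sect.~\ref{conseq}, which is independent of these
hypotheses, we shall determine the exact region allowed by $\tmT$--scaling for the growth
of $dN/dy$ and $\mpT$. In Sect.~\ref{shape} the form (\ref{Tsallis}) will be obtained as a
consequence of scaling, together with an error estimate. Section~\ref{concl} contains a
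summary. All results are analytic, and no new analysis of data is presented.

\section{Scaling variables of $\pT$ distributions of identified particles}
\label{scaling}

By a window we mean an open rectangle in the $(\pT,W)$ plane. We say that a spectrum
\emph{scales in $u$} in a window if it has there the form
\begin{equation}
f(\pT,W)=A(W)\,F\!\left(\frac{u(\pT)}{\Lambda(W)}\right). \label{def}
\end{equation}
Here and in Sect.~\ref{shape} all functions in (\ref{def}) are positive and smooth, with
$u'>0$, $F'<0$ and $\Lambda'\neq0$. Scaling is called \emph{strict} if $A$ is constant.
The proposal of Ref.~\cite{P} is strict scaling in $\tmT$ with $\Lambda=\Qs$. Variables
$u$ and $c\,u^{\gamma}$, with $c,\gamma>0$, express the same property and will be called
equivalent. Throughout, $m>0$.

Let $e_\beta(z)=z^{-\beta}$ for $\beta\neq0$ and $e_0(z)=\ln z$. We shall prove the
following. \emph{If a spectrum scales in $u$, with scaling function $F$, and also in an
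inequivalent variable $v$, then}
\begin{equation}
\frac{F(z)}{zF'(z)}=h_0+h_1e_\beta(z),\qquad
\frac{d\ln u}{d\ln v}=\xi_0+\xi_1e_\beta(u), \label{class}
\end{equation}
\emph{with the same real $\beta$ in both equations and with constant coefficients,
$h_1,\xi_1\neq0$.}

Let us use $\ell=\ln u$ and $t=\ln\Lambda$ as coordinates, and mark by a subscript $v$ the
functions of the second representation. Then
\begin{equation}
\ln A+\ln F(e^{\ell-t})=\ln A_v+\ln F_v(v/\Lambda_v). \label{two}
\end{equation}
We introduce
\begin{equation}
\xi(\ell)=\frac{d\ln u}{d\ln v},\quad
\theta(t)=\frac{d\ln\Lambda_v}{dt},\quad
a(t)=\frac{d}{dt}\ln\frac{A_v}{A},\quad
h(\ln z)=\frac{F(z)}{zF'(z)}.
\end{equation}
The operator $\partial_t+\theta\xi\,\partial_\ell$ annihilates $v/\Lambda_v$. Applied to
Eq.~(\ref{two}), it removes $F_v$ and leaves
\begin{equation}
\theta(t)\,\xi(\ell)-1=a(t)\,h(\ell-t).
\end{equation}
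A derivative in $\ell$ gives an equation of Pexider type \cite{Aczel},
\begin{equation}
\theta(t)\,\xi'(\ell)=a(t)\,h'(\ell-t). \label{Pexider}
\end{equation}
Constant $\xi$ would mean that $u$ and $v$ are equivalent, so $\xi'(\ell_0)\neq0$ for some
$\ell_0$. Since $\theta\neq0$, Eq.~(\ref{Pexider}) at $\ell_0$ shows that $a(t)$ never
vanishes. Hence $h'(\ell-t)=\omega(t)\xi'(\ell)$ with $\omega=\theta/a\neq0$. The left
hand side is annihilated by $\partial_\ell+\partial_t$, so that
\begin{equation}
\omega(t)\,\xi''(\ell)+\omega'(t)\,\xi'(\ell)=0. \label{sep}
\end{equation}
At $\ell=\ell_0$ this reads $\omega'=\beta\omega$, where
$\beta=-\xi''(\ell_0)/\xi'(\ell_0)$. Inserting it back into (\ref{sep}) we get
$\xi''=-\beta\xi'$ everywhere. Therefore $\xi'$ is a nonzero multiple of $e^{-\beta\ell}$
and $h'$ is a nonzero multiple of $e^{-\beta(\ell-t)}$. One integration yields
Eqs.~(\ref{class}).

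We have found on the way that $a\neq0$. It follows that \emph{a spectrum can scale
strictly in at most one variable}, up to equivalence. The failure of strict
$\mT$--scaling reported in Ref.~\cite{P} is thus required if $\tmT$--scaling is exact. It
does not exclude scaling in $\mT$ with an energy dependent normalization.

Let us apply Eqs.~(\ref{class}) to the three variables in common use:
\begin{equation}
\frac{d\ln\mT}{d\ln\tmT}=1-\frac{m}{\mT},\quad
\frac{d\ln\mT}{d\ln\pT}=1-\frac{m^2}{\mT^2},\quad
\frac{d\ln\tmT}{d\ln\pT}=1+\frac{m}{\tmT+m}. \label{pairs}
\end{equation}
The first pair corresponds to $\beta=1$ and the second to $\beta=2$. For the third pair
$\xi'=-m\tmT/(\tmT+m)^2$, which is not a power of $\tmT$ on any interval. Hence the
$\tmT$--scaling of Ref.~\cite{P} and the $\pT$--scaling of Ref.~\cite{Zhang} cannot both be
exact in any window, however their scales and normalizations are chosen.

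We can now see where $\tmT$ comes from. Consider a window $0<\pT<p_{\max}$ and the
following hypotheses:
\begin{itemize}
\item[(H1)] The spectrum scales in $\mT$, not necessarily strictly, with scale
$\Lambda(W)$ and scaling function $F$.
\item[(H2)] It also scales in some unspecified variable $v$ that tends to zero for
$\pT\to0$.
\item[(H3)] $\Lambda$ is unbounded in the window, and $F(z)$ and $F'(z)$ have finite
nonzero limits for $z\to0$.
\end{itemize}
Hypothesis (H1) is the ansatz of Ref.~\cite{SKMV} with free normalization. Hypothesis (H2)
asks for a scaling plot in which the spectra at all energies start from the same point,
as they do for massless particles. Hypothesis (H3) says that, when the mass becomes
negligible, the soft end of the spectrum has a finite slope parameter, as a thermal
spectrum has.

Since $v$ vanishes at threshold and $\mT$ does not, the two are inequivalent, and
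Eqs.~(\ref{class}) hold with $u=\mT$. In particular $\xi$ has a finite limit at $\mT=m$.
This limit must be zero, because $\ln v=\int d\ell/\xi$ has to diverge there. Thus $\xi$ is
a positive multiple of $[1-(m/\mT)^\beta]/\beta$, and $v$ is equivalent to
\begin{equation}
v_\beta=\frac{\mT^\beta-m^\beta}{\beta}, \label{vbeta}
\end{equation}
understood as $\ln(\mT/m)$ for $\beta=0$. An arbitrary function has been reduced to a
one-parameter family, which contains $\tmT$ ($\beta=1$) and $\pT$ ($\beta=2$). Finally,
(H3) gives $F/(zF')\simeq-\kappa/z$ for $z\to0$, with $\kappa=-F(0)/F'(0)>0$. By the first
of Eqs.~(\ref{class}) this requires $\beta=1$. We conclude that \emph{under (H1)--(H3) the
variable $v$ is equivalent to $\tmT$.}

\section{Exact consequences of geometrical scaling}
\label{conseq}

We now assume only Eq.~(\ref{def}) with $u=\tmT$, for all $\pT$ and at two energies such
that
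\begin{equation}
r=\Lambda(W_1)/\Lambda(W_2)>1 .
\end{equation}
For $\Lambda=\Qs$ one has $r=(W_1/W_2)^{\lambda/(2+\lambda)}$. Smoothness is not needed in
this Section. The function $F$ can be any nonzero, nonnegative, nonincreasing function
for which the moments below are finite. We leave out a single step, which would turn some
of the inequalities into equalities. Let
\begin{equation}
R_N=\frac{(A^{-1}dN/dy)_{W_1}}{(A^{-1}dN/dy)_{W_2}},\qquad
R_p=\frac{\mpT_{W_1}}{\mpT_{W_2}} .
\end{equation}
For strict scaling $R_N$ is the ratio of multiplicities. If it is the cross-section that
scales \cite{PF}, $R_N$ is the ratio of $d\sigma/dy$. We shall show that \emph{for every
mass the set of possible pairs $(R_N,R_p)$ is exactly}
\begin{equation}
r<R_N<r^2,\qquad \sqrt{R_N}<R_p<\frac{r^3}{R_N}. \label{region}
\end{equation}

To this end consider the moments
\begin{equation}
M_k=\frac1A\int_0^\infty \pT^{k-1}f\,d\pT,\qquad
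\rho_k=\left[\frac{M_k(W_1)}{M_k(W_2)}\right]^{1/k},\qquad k>0,
\end{equation}
so that $R_N=\rho_2^2$ and $R_NR_p=\rho_3^3$. We use the standard decomposition of a
monotonic function into horizontal layers. At energy $W_2$ the function $f/A$ exceeds a
level $\phi<F(0^+)$ on an interval from $0$ to some momentum $P(\phi)$. Scaling means that
at $W_1$ the end of this interval has $\tmT$ larger by a factor $r$. Since
$\pT^2=\tmT(\tmT+2m)$, the end moves from $P$ to $s(P)P$, where
\begin{equation}
s^2(P)=r\,\frac{rK+2m}{K+2m},\qquad K=\sqrt{P^2+m^2}-m . \label{stretch}
\end{equation}
The stretching factor $s$ increases strictly from $\sqrt r$ at $P=0$ to $r$ at $P=\infty$.
Integrating layer by layer we find
\begin{equation}
M_k(W_2)=\frac1k\int P^k\,d\phi,\qquad M_k(W_1)=\frac1k\int s^kP^k\,d\phi .
\end{equation}
Thus $\rho_k^k={\rm E}_k[s^k]$, where ${\rm E}_k$ is the average with weight $P^kd\phi$, and
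consequently $\sqrt r<\rho_k<r$. Moreover, for $j>k$,
\begin{equation}
\rho_j^{\,j}=\frac{{\rm E}_k[P^{j-k}s^j]}{{\rm E}_k[P^{j-k}]}
\;\geq\;{\rm E}_k[s^j]\;>\;\left({\rm E}_k[s^k]\right)^{j/k}=\rho_k^{\,j}. \label{chain}
\end{equation}
The first step is Chebyshev's inequality \cite{HLP}: two increasing functions of $P$ have
nonnegative covariance. The second is Jensen's inequality, which is strict because $P$ is
constant only for a single step. We arrive at an ordering of all moments,
\begin{equation}
\sqrt r<\rho_k<\rho_j<r\qquad (0<k<j). \label{ladder}
\end{equation}
The case $k=2$, $j=3$ gives the inequalities (\ref{region}).

It remains to show that every point of (\ref{region}) occurs. Fix $R_N$ between $r$ and
$r^2$, and define $P_*$ by $s^2(P_*)=R_N$. Take at $W_2$ a sum of two steps ending at
$P_a<P_*$ and $P_b>P_*$, with stretching factors $s_a$ and $s_b$. Choose their heights so
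that their weights in ${\rm E}_2$ are $1-w$ and $w$, where
\begin{equation}
w=\frac{R_N-s_a^2}{s_b^2-s_a^2}.
\end{equation}
This reproduces the required $R_N$, while
\begin{equation}
R_NR_p=\frac{(1-w)P_as_a^3+wP_bs_b^3}{(1-w)P_a+wP_b}.
\end{equation}
Keep $P_a$ fixed. For $P_b\to P_*$ we have $w\to1$, and this expression tends to
$R_N^{3/2}$. For $P_b\to\infty$ the weight $w$ has a positive limit, and the expression
tends to $r^3$. By continuity it takes all intermediate values, which completes the proof.
Steps can be rounded off with an arbitrarily small change of the moments, so the bounds
cannot be improved for smooth $F$ either.

Let us write $R_N=(W_1/W_2)^{\nu_N}$ and $R_p=(W_1/W_2)^{\nu_p}$ with $W_1>W_2$.
Eliminating $r$ from (\ref{region}) we get
\begin{equation}
\tfrac12\,\nu_N<\nu_p<2\,\nu_N . \label{test}
\end{equation}
This test of $\tmT$--scaling involves neither the shape of the spectrum nor the energy
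dependence of the saturation scale. If it is passed and $\Lambda=\Qs$, the exponent
$\lambda$ is confined to the interval
\begin{equation}
\frac{\nu_N+\nu_p}{3}<\frac{\lambda}{2+\lambda}<\nu_N .
\end{equation}
For strict scaling the lower bound in (\ref{test}) says that $\mpT/\sqrt{dN/dy}$ rises
with energy. Equivalently, a straight line drawn through any two points of $\mpT$ versus
$\sqrt{dN/dy}$ has a negative intercept. A positive intercept therefore cannot be a mass
correction to $\tmT$--scaling, at any order in $m$. Note that $dN/dy$ refers here to one
species, while the ratio studied in Refs.~\cite{Petrovici} contains the total
multiplicity.

The same argument separates the three scaling variables. For $\pT$--scaling $s=r$, and
$R_p=\sqrt{R_N}$. For $\mT$--scaling a layer ending at $P_1$ at the higher energy ends, at
the lower one, at $P_2$ given by
\begin{equation}
\frac{P_2^2}{P_1^2}=\frac1{r^2}\max\left\{1-(r^2-1)\frac{m^2}{P_1^2},\,0\right\}.
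\end{equation}
This ratio is nondecreasing in $P_1$, and strictly increasing where it is positive. So
(\ref{chain}) applies with the two energies interchanged and gives $R_p<\sqrt{R_N}$.
Altogether, whatever the scaling function,
\begin{equation}
\frac{\mpT^2}{A^{-1}dN/dy}\quad
\begin{cases}
\text{rises with }\Lambda & \text{for $\tmT$--scaling},\\
\text{is constant} & \text{for $\pT$--scaling},\\
\text{falls with }\Lambda & \text{for $\mT$--scaling}.
\end{cases} \label{tri}
\end{equation}

In practice GS holds only in a finite range of $\tau$ \cite{P}. For a decreasing spectrum
this range corresponds to $\phi_-<f/A<\phi_+$ with energy independent $\phi_\pm$. One
should then replace $f/A$ by
\begin{equation}
\max\left\{\min(f/A,\phi_+)-\phi_-,\,0\right\}.
\end{equation}
This function is determined by the spectrum inside the scaling range, and it scales at
all $\pT$. Its moments obey (\ref{region}) and (\ref{ladder}), so the test requires no
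extrapolation to small or large momenta.

\section{Universal shape of the spectra and origin of the Tsallis-like parametrization}
\label{shape}

We now return to Eqs.~(\ref{class}) and extract the shape of the spectrum. It is
convenient to use the local slope parameter
\begin{equation}
\Theta(\mT,W)=-\left(\frac{\partial\ln f}{\partial\mT}\right)^{-1}.
\end{equation}
Suppose that (H1)--(H3) hold. Alternatively, suppose that $f$ scales both in $\mT$ and in
$\tmT$ in some window, which need not reach the threshold. In both cases $\beta=1$.
Writing $h_0=-1/n$ and $h_1=-\kappa$ we get
\begin{equation}
\Theta=\kappa\Lambda+\frac{\mT}{n}=T+\frac{\tmT}{n},\qquad
T=\kappa\Lambda(W)+\frac mn . \label{Tsol}
\end{equation}
A linear slope parameter integrates to $f\propto\Theta^{-n}$, as is well known \cite{WW}.
Therefore \emph{the spectrum has the Tsallis form (\ref{Tsallis}) with an energy
independent exponent $n$.} Here $1/n$ is a real number, $1/n=0$ stands for the
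exponential, and $1/n\geq0$ if the window extends to arbitrarily large $\pT$. Conversely,
(\ref{Tsallis}) with constant $n$ and $T'\neq0$ scales in $\tmT$ with scale $T$, and in
$\mT$ with scale $|T-m/n|$ wherever the latter is nonzero. Relation (\ref{Tsol}) is the
one noted in Ref.~\cite{SKMV} for an assumed power law. What we have shown is that there is
no other solution. In the same way, simultaneous scaling in $\mT$ and $\pT$ ($\beta=2$)
forces $f$ to be a power of a linear function of $\pT^2$, or a Gaussian.

Since scaling is never exact, we should check that the conclusion is stable. Assume (H1)
alone, with arbitrary $F$. At each energy define $T=\Theta(m)$ and $1/n=\Theta'(m)$, the
prime denoting $\partial/\partial\mT$. Let $\Phi(\zeta,\Lambda)$ be the spectrum divided by
its value at $\pT=0$, as a function of $\zeta=\tmT/T$. The violation of $\tmT$--scaling is
measured by
\begin{equation}
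\Delta=\left.\frac{\partial\ln\Phi}{\partial\ln\Lambda}\right|_{\zeta}.
\end{equation}
With $\vartheta=-F/F'$ and $\mu=m/\Lambda$ we have $\Theta=\Lambda\vartheta(\mT/\Lambda)$,
$T=\Lambda\vartheta(\mu)$, $1/n=\vartheta'(\mu)$ and
\begin{equation}
\ln\Phi=\ln F\big(\mu+\zeta\vartheta(\mu)\big)-\ln F(\mu).
\end{equation}
Applying $\partial/\partial\ln\Lambda=-\mu\,\partial/\partial\mu$ we obtain the identity
\begin{equation}
\Delta=\frac mT\left[\frac{T+\tmT/n}{\Theta(\mT)}-1\right]. \label{Delta}
\end{equation}
The violation is thus given by the departure of $\Theta$ from its tangent at threshold.
If $\Theta$ is nondecreasing, Taylor's formula gives
\begin{equation}
|\Delta|\leq\tfrac12\,m\,\zeta^2\max_{[m,\mT]}|\Theta''| . \label{forward}
\end{equation}
So any spectrum obeying (H1) with a nearly linear slope parameter scales approximately in
$\tmT$. For the opposite direction we use $\partial_\zeta\ln\Phi=-T/\Theta$ and rewrite
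(\ref{Delta}) as
\begin{equation}
\left(1+\frac\zeta n\right)\frac{\partial\ln\Phi}{\partial\zeta}=-1-\frac Tm\,\Delta .
\end{equation}
Let $|\Delta|\leq\epsilon<m/T$ between $0$ and $\zeta$ at some energy. Then $1+\zeta/n$ is
positive on this interval by (\ref{Delta}), and integration yields
\begin{equation}
\left|\ln\Phi+n\ln\left(1+\frac\zeta n\right)\right|
\leq\epsilon\,\frac Tm\;n\ln\left(1+\frac\zeta n\right). \label{stable}
\end{equation}
\emph{A scaling violation of size $\epsilon$ allows $\ln\Phi$ to differ from the Tsallis
form by at most a fraction $\epsilon T/m$.} The constraint is strongest for heavy
particles. It disappears for $m\to0$, which is why massless GS says nothing about the
shape.

Let us turn to the species dependence of $n_\alpha$ and $T_\alpha$, which was left open in
Ref.~\cite{P}. Here we need none of (H1)--(H3). Suppose that two species with
$m_1\neq m_2$ each scale in their own $\tmT$. Suppose also that in a common window of
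$\mT$ and $W$ they obey the traditional $\mT$--scaling between species \cite{Hagedorn},
$f_2=c(W)f_1$ at equal $\mT$. Then $f_1$ scales in $u=\mT-m_1$ and in $v=\mT-m_2$. As
$d\ln u/d\ln v=1-(m_2-m_1)/u$, we have again $\beta=1$. By Eqs.~(\ref{class}) the common
slope parameter is linear in $\mT$, with an energy independent coefficient $1/n$. Hence
both spectra have the Tsallis form, and at all energies
\begin{equation}
n_1=n_2=n,\qquad T_2-T_1=\frac{m_2-m_1}{n}. \label{species}
\end{equation}
The assignment $T_\alpha=\kappa_\alpha\Qs$ of Ref.~\cite{P} satisfies (\ref{species}) only
for $1/n=0$. For finite $n$ it therefore implies a violation of $\mT$--scaling between
species. The assignment which preserves it is (\ref{Tsol}) with $\Lambda=\Qs$ and common
$\kappa$ and $n$:
\begin{equation}
T_\alpha=\kappa\Qs+\frac{m_\alpha}{n}. \label{Tnew}
\end{equation}

Finally we evaluate $\mpT$ without expanding in the mass. For $n>3$,
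Eq.~(\ref{Tsallis}) gives, after an integration by parts in the second line,
\begin{align}
\frac{dN}{dy}&=A\,\frac{nT\,[nT+(n-2)m]}{(n-1)(n-2)},\\
\mpT\frac{dN}{dy}&=\frac{A}{3T}\int_0^\infty[K(K+2m)]^{3/2}
\left[1+\frac K{nT}\right]^{-n-1}dK .
\end{align}
Taking $(1+K/nT)^{-1}$ as the integration variable we recognize Euler's integral for the
hypergeometric function. With $B$ denoting the beta function,
\begin{align}
\mpT={}&\frac{n(n-1)(n-2)}{3}\,B\!\left(n-3,\tfrac52\right)\frac{(nT)^2}{nT+(n-2)m}
\nonumber\\
&\times{}_2F_1\!\left(-\tfrac32,\,n-3;\,n-\tfrac12;\,1-\frac{2m}{nT}\right).
\label{exact}
\end{align}
Equation (\ref{first}) is the first order expansion of this formula. To see how much it
misses, take $n=7$ and $nT=2m$, which for protons means $T\simeq0.27$~GeV. The
hypergeometric function is then equal to one and $\mpT=256\,m/231\simeq1.11\,m$, whereas
(\ref{first}) gives $0.5\,m$.

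The negative mass term of Eq.~(\ref{first}) cancels when $T$ is given by (\ref{Tnew}). In
that case $f\propto(n\kappa\Qs+\mT)^{-n}$, and at fixed energy
\begin{equation}
\frac{\partial\mpT}{\partial m}
={\rm Cov}\left(\pT,\;-\frac{nm}{\mT\,(n\kappa\Qs+\mT)}\right)>0,
\end{equation}
because both entries increase with $\pT$. Heavier particles then have larger $\mpT$ at
every energy.

\section{Conclusions}
\label{concl}

We have determined the exact region (\ref{region}) that $\tmT$--scaling allows for the
growth of multiplicity and mean transverse momentum. It holds for all masses and all
decreasing scaling functions, and it cannot be narrowed. It replaces a first order
formula which can be wrong by a factor of two for protons. It also gives a test,
Eqs.~(\ref{test}) and (\ref{tri}), that distinguishes $\tmT$--, $\pT$-- and
$\mT$--scaling without fitting $\lambda$ or the scaling function.

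We have further classified the spectra that scale in two variables. Under hypotheses
(H1)--(H3), the variable $\tmT$ and the Tsallis shape, which were separate inputs in
Ref.~\cite{P}, both follow, and the exponent $n$ has to be constant. The implication from
$\tmT$--scaling to the Tsallis shape survives small scaling violations, with the error
(\ref{stable}).

This second group of results is conditional. We have not derived its hypotheses from QCD,
and they do not fix the normalization $A(W)$. They are also not exact in nature. Radial
flow is expected to spoil (H1) near threshold \cite{SKMV}, $\mT$--scaling between species
fails at low $\pT$ at the LHC \cite{Alten}, and fitted values of $n$ drift with energy
\cite{PF}. By Sect.~\ref{shape}, a drift of $n$ for a given species means that its
spectrum cannot scale exactly in both $\mT$ and $\tmT$. Criterion (\ref{tri}), applied
species by species, can be used to examine which of the two fails.

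\end{document}
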